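\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xc}{\operatorname{xc}}
\newcommand{\sxc}{\operatorname{sxc}}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unit}[1]{\mathbf{e}^{#1}}
\newcommand{\Pspt}[1]{P_{\mathrm{spt}}(#1)}
\newcommand{\Ppm}[1]{P_{\mathrm{pm}}(#1)}

\title{Simple and Almost Simple Extensions of Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

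\maketitle

\begin{abstract}
The simple extension complexity of a polytope is the least number of facets of a simple polytope that projects onto it. We determine it for every 0/1-polytope: it is the sum of the vertex numbers of the prime Cartesian factors. For the spanning tree polytope of $K_n$ this gives $n^{n-2}$, where Kaibel and Walter had proved the lower bound $2^{n-o(n)}$. The reason is that a polytope is Minkowski indecomposable if and only if all its simple extensions factor through the simplex on its vertices. For arbitrary polytopes we characterize the simple extension complexity up to a factor of two by factorizations of the slack matrix, and we deduce that it is $\Theta(n\log n)$ for the permutahedron. Finally, we allow vertices to lie on $k$ more facets than in a simple polytope. Extensions of the spanning tree polytope then still need $(n-k)^{n-k-2}$ facets. For the Birkhoff polytope we find the exact threshold: $n^2$ facets suffice for $k=n-1$, while $n!/2^n$ are necessary for $k=n-2$.
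\end{abstract}

\section{Introduction}

A linear program over a polytope $P$ can be solved over any polytope $Q$ that is mapped onto $P$ by an affine map, and in combinatorial optimization $Q$ often has a much shorter description than $P$. Such a polytope $Q$, together with the map, is an \emph{extension} of $P$. Its \emph{size} is its number of facets, and the \emph{extension complexity} $\xc(P)$ is the minimum size of an extension.

Yannakakis~\cite{Yannakakis} identified $\xc(P)$ with the nonnegative rank of a slack matrix, and by now this parameter is rather well understood for several classical polytopes. For the spanning tree polytope of $K_n$, Martin's upper bound $O(n^3)$~\cite{Martin} was recently matched up to polylogarithmic factors by Pelleriti and Pokutta~\cite{PP}. Rothvo{\ss}~\cite{Rothvoss} proved that the perfect matching polytope of $K_{2n}$ has extension complexity $2^{\Omega(n)}$, and Goemans~\cite{Goemans} obtained $\Theta(n\log n)$ for the permutahedron.

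Kaibel and Walter~\cite{KW} asked what it costs to insist on non-degeneracy. A $d$-dimensional polytope is \emph{simple} if no vertex lies on more than $d$ facets, and the \emph{simple extension complexity} $\sxc(P)$ is the minimum size of a simple extension of $P$. It is at most the number $N(P)$ of vertices, because $P$ is the image of a simplex. By studying adjacencies separately for each family, they proved $\sxc(P)=N(P)$ for hypersimplices, for perfect matching polytopes of complete graphs, for flow polytopes of non-decomposable acyclic networks, and for random 0/1-polytopes in $\R^d$ with at most $2^{\sigma d}$ vertices, where $\sigma>0$ is a constant. For the spanning tree polytope they obtained the lower bound $2^{n-o(n)}$. Kaibel and Kukharenko~\cite{KK} later constructed simple extensions of small diameter, but we know of no improvement of these lower bounds.

Our starting point is that the facets of a simple extension can be moved independently of each other, and that every small movement deforms $P$ without changing its normal fan. This links the problem to the theory of Minkowski summands developed by Shephard~\cite{Shephard}, McMullen~\cite{McMullen} and Meyer~\cite{Meyer}. A polytope $P$ is \emph{indecomposable} if all its Minkowski summands have the form $\alpha P+z$ with $\alpha\ge0$. Higashitani, Padrol and Sanyal~\cite{HPS} recently showed that every 0/1-polytope is a Cartesian product of indecomposable ones. We establish the following.
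\begin{itemize}
\item If $P_1,\dots,P_r$ are indecomposable and of positive dimension, then
\[
\sxc(P_1\times\dots\times P_r)=N(P_1)+\dots+N(P_r)
\]
(Theorem~\ref{thm:product}). This settles all 0/1-polytopes (Theorem~\ref{thm:01}).
\item In particular, the spanning tree polytope of $K_n$ has simple extension complexity $n^{n-2}$ (Corollary~\ref{cor:matroid}), and the result on random 0/1-polytopes holds for all vertex numbers from $2$ to $2^d-1$ (Theorem~\ref{thm:random}).
\item For an arbitrary polytope, $\sxc(P)$ is determined up to a factor of two by a variant of the nonnegative rank (Theorem~\ref{thm:factorization}). For the permutahedron it is $\Theta(n\log n)$ (Theorem~\ref{thm:perm}), which improves on the $O(n^2)$ construction that~\cite{KW} attributes to Wolsey.
\end{itemize}
We then weaken the hypothesis of simplicity. The \emph{degeneracy} of a polytope $Q$ is the least $k$ such that every vertex lies on at most $\dim Q+k$ facets. We prove that an extension of degeneracy at most $k$ has size at least
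\begin{itemize}
\item $(n-k)^{n-k-2}$ for the spanning tree polytope of $K_n$, if $k\le n-3$ (Theorem~\ref{thm:tree}),
\item $\max\{(2n-2k-1)!!,\;n!/2^n\}$ for the perfect matching polytope of $K_{2n}$, if $k\le n-2$ (Theorem~\ref{thm:matching}),
\item $n!/2^n$ for the $n$-th Birkhoff polytope, if $k\le n-2$ (Theorem~\ref{thm:birkhoff}).
\end{itemize}
The first two bounds are exact for $k=0$. In the third one the range of $k$ is best possible, as the Birkhoff polytope itself has $n^2$ facets and degeneracy $n-1$.

We begin with a method for building simple extensions (Section~\ref{sec:constructions}) and then develop the lower bounds (Section~\ref{sec:techniques}). These are applied to 0/1-polytopes in Section~\ref{sec:01}. Degenerate extensions of spanning tree and perfect matching polytopes are treated in Sections~\ref{sec:tree} and~\ref{sec:matching}. Section~\ref{sec:question} describes what remains open.

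We remark that the bounds for positive degeneracy cannot extend to all indecomposable 0/1-polytopes. As observed in~\cite{KW}, a hypersimplex in $\R^n$ has at most $2n$ facets and degeneracy at most one, although its simple extension complexity can be exponential.

\section{Constructions}
\label{sec:constructions}

Throughout, $P\subseteq\R^n$ is a polytope of positive dimension. We write $\one$ for the all-ones vector and $\unit{i}$ for unit vectors. The \emph{trivial extension} of $P$ is the simplex $\Delta(P)=\conv\{\unit{v}: v\text{ vertex of }P\}$ together with the linear map $\tau$ that sends $\unit{v}$ to $v$.

A system $Ax\le b$ is \emph{tight} for $P$ if each of its inequalities is valid for $P$ and holds with equality at some point of $P$. A tight system with solution set $P$ is a \emph{description} of $P$; equations are written as pairs of inequalities. Since $P$ is bounded, every description satisfies
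\begin{equation}\label{eq:bounded}
Ax\le0\quad\Longrightarrow\quad x=0 .
\end{equation}
In particular, $A$ has trivial kernel.

\subsection{Non-degenerate Factorizations}

A \emph{factorization of size $m$} of a description $Ax\le b$ consists of a nonnegative matrix $\Lambda$ with columns $\Lambda^1,\dots,\Lambda^m$ and of vectors $u^v\in\R^m_+$ with
\[
b-Av=\Lambda u^v\qquad\text{for all vertices $v$ of $P$.}
\]
These are the factorizations of the slack matrix considered in~\cite{Yannakakis}. We call a factorization \emph{non-degenerate} if, for every vertex $v$, each column of $\Lambda$ is a linear combination of the columns of $A$ and the columns $\Lambda^f$ with $u^v_f>0$.

This condition only concerns the vertices of $P$, so the extension usually associated with the factorization may still have degenerate vertices elsewhere. We remove them by averaging two opposite perturbations.

\begin{theorem}\label{thm:construction}
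If a description of $P$ has a non-degenerate factorization of size $m$, then $\sxc(P)\le2m$.
\end{theorem}

\begin{proof}
We may assume that $\Lambda$ has no zero column and that the origin is a vertex of $P$. Then $b=\Lambda g^0$ for some $g^0\in\R^m$. Let $K\subseteq\R^m$ be the space of all $s$ for which $\Lambda s$ lies in the column space of $A$. For $g\in\R^m$ put
\[
Q_g:=(g+K)\cap\R^m_+ ,
\]
and for $s\in Q_g$ let $\pi_g(s)$ be the unique $x$ with $Ax=\Lambda(g-s)$. The map $\pi_g$ is affine, and
\begin{equation}\label{eq:image}
\pi_g(Q_g)\subseteq\{x: Ax\le\Lambda g\}.
\end{equation}
If $s\in K$ is nonnegative, say with $\Lambda s=-Ax$, then \eqref{eq:bounded} gives $\Lambda s=0$ and hence $s=0$. Thus $Q_g$ is bounded.

Call $g$ \emph{generic} if it lies in none of the proper subspaces of $\R^m$ of the form $K+\R^J$ with $J\subseteq[m]$. Suppose that $g$ is generic and that $s\in Q_g$ has support $J$. Then $g\in K+\R^J$, so $K+\R^J=\R^m$. This says that the coordinate functions vanishing at $s$ are linearly independent on $K$. Hence $Q_g$, if nonempty, is a simple polytope with at most $m$ facets.

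Fix a generic $g$. The line $g^0+\R g$ meets each of the excluded subspaces at most once, so $g^\pm:=g^0\pm\varepsilon g$ are generic for all small $\varepsilon>0$. By non-degeneracy, for each vertex $v$ we can write
\[
\Lambda g=Aw^v+\Lambda t^v\qquad\text{with }\supp(t^v)\subseteq\supp(u^v).
\]
For small $\varepsilon$, all vectors $u^v\pm\varepsilon t^v$ are nonnegative, and
\[
\Lambda\bigl(g^\pm-(u^v\pm\varepsilon t^v)\bigr)=A(v\pm\varepsilon w^v).
\]
So they lie in $Q_{g^\pm}$ and are mapped to $v\pm\varepsilon w^v$. Consequently, the image of the simple polytope $Q_{g^+}\times Q_{g^-}$ under $(s,s')\mapsto\frac12(\pi_{g^+}(s)+\pi_{g^-}(s'))$ contains every vertex of $P$. By \eqref{eq:image} it is contained in $P$.
\end{proof}

\subsection{Sorting Networks}

The $n$-th \emph{permutahedron} is the convex hull of all permutations of the vector $(1,\dots,n)$. Goemans~\cite{Goemans} derived an extension of it from any sorting network; see also~\cite{Szusterman} for a treatment in terms of the slack matrix. We show that the underlying factorization is non-degenerate.

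\begin{theorem}\label{thm:perm}
The simple extension complexity of the $n$-th permutahedron is $\Theta(n\log n)$.
\end{theorem}

\begin{proof}
The lower bound is Goemans' observation that an extension of size $m$ has at most $2^m$ faces and at least $n!$ vertices.

For the upper bound, take a sorting network with $r=O(n\log n)$ comparators $(i_t,j_t)$, $t\in[r]$, which exists by~\cite{AKS}. For $z\in\R^n$ define $z^0:=z$ and
\begin{gather*}
\alpha_t(z):=\max\{z^{t-1}_{i_t}-z^{t-1}_{j_t},0\},\qquad
\beta_t(z):=\max\{z^{t-1}_{j_t}-z^{t-1}_{i_t},0\},\\
z^t:=z^{t-1}+\alpha_t(z)(\unit{j_t}-\unit{i_t}).
\end{gather*}
Then $z^r$ is the non-decreasing rearrangement of $z$. Distinguishing which of two vectors $c,v$ is changed by the $t$-th comparator, one finds
\[
\langle c^t,v^t\rangle-\langle c^{t-1},v^{t-1}\rangle=\alpha_t(c)\beta_t(v)+\beta_t(c)\alpha_t(v).
\]
Let $Ax\le b$ be a description of the permutahedron, $c$ a row of $A$, and $v$ a vertex. The right-hand side belonging to $c$ is $\langle c^r,v^r\rangle$, so the slack at $v$ equals
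\[
\sum_{t=1}^r\bigl(\alpha_t(c)\beta_t(v)+\beta_t(c)\alpha_t(v)\bigr).
\]
This is a factorization of size $2r$ whose columns are the functions $\alpha_t$ and $\beta_t$, evaluated at the rows of $A$.

Fix a vertex $v$. Its entries are distinct, so for each $t$ one of the columns $\alpha_t,\beta_t$ has a positive coefficient. Moreover, $\alpha_t(c)-\beta_t(c)=c^{t-1}_{i_t}-c^{t-1}_{j_t}$ is a fixed linear combination of the entries of $c$ and of $\alpha_1(c),\dots,\alpha_{t-1}(c)$. By induction on $t$, both $\alpha_t$ and $\beta_t$ lie in the span of the columns of $A$ and the columns with positive coefficient. Theorem~\ref{thm:construction} now gives a simple extension of size at most $4r$.
\end{proof}

\section{Bounding Techniques}
\label{sec:techniques}

Let $Q$ be an extension of $P$ with affine map $\pi$, whose linear part we denote by $\pi_0$. We may assume that $Q=\{y\in\R^d: Cy\le h\}$ is full-dimensional and that the $m$ rows of this system correspond to its facets. Put $s(y):=h-Cy$. As in~\cite{KW}, we write $j(F):=Q\cap\pi^{-1}(F)$ for the face of $Q$ above a nonempty face $F$ of $P$. It is an extension of $F$.

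For a nonempty face $G$ of $Q$, let $I(G)$ be the set of facets containing $G$. The \emph{excess} of $G$ is
\[
\exc(G):=|I(G)|-(\dim Q-\dim G)=|I(G)|-\rank C_{I(G)}\ \ge\ 0 .
\]

\begin{lemma}\label{lem:face}
If $Q$ has size $m$ and degeneracy at most $k$, then every nonempty face $G$ has size at most $m$ and degeneracy at most $k-\exc(G)$. In particular, $\exc(G)\le k$.
\end{lemma}

\begin{proof}
Each facet of $G$ is the intersection of $G$ with a facet of $Q$ outside $I(G)$. So a vertex of $G$ lies on at most $\dim Q+k-|I(G)|=\dim G+k-\exc(G)$ facets of $G$.
\end{proof}

Let $Ax\le b$ be a tight system for $P$. Linear programming duality, applied to each row, provides a nonnegative \emph{multiplier matrix} $\Lambda$ with
\begin{equation}\label{eq:multiplier}
b-A\pi(y)=\Lambda s(y)\qquad\text{for all }y\in\R^d .
\end{equation}
In particular, $A\pi_0=\Lambda C$. By nonnegativity, if the $i$-th inequality holds with equality at $\pi(y)$ for some $y\in Q$, then
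\begin{equation}\label{eq:complementary}
\Lambda^f_i=0\qquad\text{for all $f$ with }s_f(y)>0 .
\end{equation}
We say that a vector $\varphi$, indexed by the rows of $A$, is \emph{consistent at} a nonempty face $F$ of $P$ if there is an $x\in\R^n$ with $\varphi_i=A_ix$ for all rows $i$ that hold with equality on $F$. All our bounds rest on the following lemma.

\begin{lemma}\label{lem:consistent}
Within the column space of $\Lambda$, the vectors that are consistent at $F$ form a subspace of codimension at most $\exc(j(F))$.
\end{lemma}

\begin{proof}
Let $I:=I(j(F))$. The vectors $g\in\R^m$ with $g_I=C_Iy'$ for some $y'\in\R^d$ form a subspace of codimension $\exc(j(F))$, so it suffices to show that $\Lambda g$ is consistent at $F$ for each of them. Let row $i$ hold with equality on $F$. Applying \eqref{eq:complementary} to a relative interior point of $j(F)$, we see that row $i$ of $\Lambda$ is supported on $I$. Hence $(\Lambda g)_i=(\Lambda Cy')_i=A_i\pi_0(y')$.
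\end{proof}

Before using the lemma, we record that Theorem~\ref{thm:construction} has a converse. Let $\nf(A,b)$ be the minimum size of a non-degenerate factorization of $Ax\le b$.

\begin{theorem}\label{thm:factorization}
Every description $Ax\le b$ of a polytope $P$ satisfies
\[
\nf(A,b)\le\sxc(P)\le2\nf(A,b).
\]
\end{theorem}

\begin{proof}
Only the first inequality remains to be shown. Let $Q$ be simple. For each vertex $v$ of $P$ choose a vertex $y^v$ of $j(v)$ and put $u^v:=s(y^v)$. By \eqref{eq:multiplier} this yields a factorization of size $m$. The rows of $C$ that are tight at $y^v$ are linearly independent, so every $g\in\R^m$ can be written as $Cy'+g'$ with $\supp(g')\subseteq\supp(u^v)$. Then $\Lambda g=A\pi_0(y')+\Lambda g'$, which is the required property.
\end{proof}

We turn to indecomposable polytopes. The next lemma is classical, see~\cite{McMullen,Meyer}; we prove it in the form needed here.

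\begin{lemma}\label{lem:rigid}
Let $Ax\le b$ be a description of an indecomposable polytope $P$. If $\varphi$ is consistent at all vertices of $P$, then $\varphi=\alpha b-Az$ for some $\alpha\in\R$ and $z\in\R^n$.
\end{lemma}

\begin{proof}
Let $x^v$ witness consistency at the vertex $v$. For small $\varepsilon>0$, the polytopes $P^\pm:=\{x: Ax\le b\pm\varepsilon\varphi\}$ contain all points $v\pm\varepsilon x^v$, and these points satisfy with equality the same rows as $v$ does. Hence $P^++P^-=2P$, and the system defining $P^+$ is tight for $P^+$. By indecomposability, $P^+=\beta P+z'$ with $\beta\ge0$. Maximizing the rows of $A$ over both sides gives $b+\varepsilon\varphi=\beta b+Az'$.
\end{proof}

We say that the extension $Q$ \emph{factors through the trivial extension} if there is an affine map $\sigma$ with $\sigma(Q)=\Delta(P)$ and $\pi=\tau\circ\sigma$ on $Q$.

\begin{theorem}\label{thm:universal}
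A polytope $P$ is indecomposable if and only if every simple extension of $P$ factors through the trivial extension.
\end{theorem}

\begin{proof}
Let $P$ be indecomposable with description $Ax\le b$, and let $Q$ be a simple extension. We first note that no point $p$ satisfies $Ap\ge b$. Otherwise $A(x-p)\le0$ would hold for all $x\in P$, and $P$ would be a point by \eqref{eq:bounded}. In particular, $b$ is not in the column space of $A$.

All faces of $Q$ have excess zero. By Lemmas~\ref{lem:consistent} and~\ref{lem:rigid}, each column of a multiplier matrix has the form $\Lambda^f=\alpha_fb-Az^f$. Since $\Lambda^f\ge0$, the preceding remark excludes $\alpha_f<0$, and $\alpha_f=0$ implies $z^f=0$ by \eqref{eq:bounded}. If $\alpha_f>0$, then $z^f/\alpha_f\in P$. In every case we obtain
\[
\Lambda^f=\alpha_f(b-Ap^f)\qquad\text{with $\alpha_f\ge0$ and $p^f\in P$.}
\]
We substitute this into \eqref{eq:multiplier}. As $b$ and the columns of $A$ are linearly independent, it follows that
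\[
\sum_f\alpha_fs_f(y)=1\qquad\text{and}\qquad\sum_f\alpha_fs_f(y)\,p^f=\pi(y).
\]
Choose $q^f\in\Delta(P)$ with $\tau(q^f)=p^f$ and define $\sigma(y):=\sum_f\alpha_fs_f(y)\,q^f$. Then $\sigma(Q)\subseteq\Delta(P)$ and $\tau\circ\sigma=\pi$. The only point of $\Delta(P)$ above a vertex $v$ is $\unit{v}$. Hence $\sigma(Q)$ contains all vertices of $\Delta(P)$.

For the converse, let $P=P_1+P_2$ and assume that the simple extension $\Delta(P_1)\times\Delta(P_2)$ of $P$ factors through the trivial extension via $\sigma$. As $\sigma$ is affine, we can write $\sigma(\unit{p},\unit{q})=\lambda^p+\mu^q$ for the vertices $p$ of $P_1$ and $q$ of $P_2$. After moving a constant vector from one term to the other, the coordinatewise minimum of the $\lambda^p$ is zero, so all $\lambda^p$ and $\mu^q$ are nonnegative. From $\langle\one,\lambda^p+\mu^q\rangle=1$ and $\tau(\lambda^p+\mu^q)=p+q$ we see that $\alpha:=\langle\one,\lambda^p\rangle$ and $z:=p-\tau(\lambda^p)$ do not depend on $p$.

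If $v=p+q$ is a vertex of $P$, then $\lambda^p+\mu^q=\unit{v}$. This forces $\lambda^p=\alpha\unit{v}$, that is, $p=\alpha v+z$. Every vertex $v$ of $P$ and every vertex $p$ of $P_1$ occurs in such a sum, and so $P_1=\alpha P+z$.
\end{proof}

We can now prove our main result on simple extensions. It shows that a small simple extension cannot even be described implicitly by a further extension.

\begin{theorem}\label{thm:product}
Let $P=P_1\times\dots\times P_r$, where the $P_i$ are indecomposable and of positive dimension. Then
\[
\sxc(P)=N(P_1)+\dots+N(P_r).
\]
Moreover, every simple extension $Q$ of $P$ satisfies $\xc(Q)\ge N(P_1)+\dots+N(P_r)$.
\end{theorem}

\begin{proof}
The polytope $D:=\Delta(P_1)\times\dots\times\Delta(P_r)$ is a simple extension of $P$ of the stated size. Any simple extension $Q$ of $P$ is one of each $P_i$, so Theorem~\ref{thm:universal} yields an affine map $(\sigma_1,\dots,\sigma_r)$ from $Q$ to $D$. A point above the vertex $(v_1,\dots,v_r)$ of $P$ is sent to $(\unit{v_1},\dots,\unit{v_r})$. Hence the map is onto, and $\xc(Q)\ge\xc(D)$.

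That $\xc(D)\ge\sum_iN(P_i)$ is a special case of a theorem of Tiwary, Weltge and Zenklusen~\cite{TWZ}. Here is a direct argument. Number the vertices of the $i$-th simplex by $0,\dots,N(P_i)-1$, so that the vertices of $D$ become tuples $u$. The facets of $D$ correspond to the pairs $(i,a)$, where $(i,a)$ has positive slack at $u$ if and only if $u_i=a$. Let $u^{i,a}$ have the entry $a$ in position $i$, the entry $\min\{a,1\}$ in all later positions, and the entry $1-\min\{a,1\}$ in all earlier ones.

Consider any extension of $D$, and fix a point $y^{i,a}$ above each $u^{i,a}$. By \eqref{eq:multiplier}, each pair $(i,a)$ has a facet $f$ of the extension with $\Lambda^f_{(i,a)}>0$ and $s_f(y^{i,a})>0$. If two distinct pairs $(i,a)$ and $(l,a')$ with $i\le l$ had the same $f$, then $u^{i,a}_l=a'$ and $u^{l,a'}_i=a$. For $i=l$ this is impossible. For $i<l$ it gives $a,a'\in\{0,1\}$ with $a'=a$ and $a=1-a'$, which is impossible as well. So these facets are distinct.
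\end{proof}

\section{0/1-Polytopes}
\label{sec:01}

We call a 0/1-polytope \emph{prime} if no coordinate is constant on it and it is not the product of its projections onto two complementary nonempty sets of coordinates. Deleting constant coordinates and splitting as long as possible turns any 0/1-polytope into a product of \emph{prime factors}. The following result is taken from~\cite[Theorem~1.1]{HPS}; we add a short proof for completeness.

\begin{proposition}[Higashitani, Padrol \& Sanyal]\label{prop:prime}
Prime 0/1-polytopes are indecomposable.
\end{proposition}

\begin{proof}
Let $P'$ be a Minkowski summand of the prime polytope $P$. Each vertex $v$ of $P$ determines a vertex $v'$ of $P'$ that maximizes over $P'$ all linear functions that $v$ maximizes over $P$. All vertices of $P'$ arise in this way, and $u'-v'$ is a multiple of $u-v$ whenever $uv$ is an edge of $P$.

Let $[z_i,z_i+t_i]$ be the range of the $i$-th coordinate on $P'$. Every vertex of $P$ minimizes or maximizes this coordinate, so $v'_i=z_i+t_iv_i$. It follows that $t$ is constant on the support of each edge direction of $P$.

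Suppose that $t$ is not constant. Let $I$ be one of its level sets and $J$ the complement, so that each edge direction is supported in $I$ or in $J$. A vertex that maximizes $(c_I,c_J)$ then has no improving edge for $(c_I,0)$ or for $(0,c_J)$, and thus maximizes both. Therefore $P$ has the same support function as the product of its projections onto $I$ and $J$, a contradiction. Hence $P'=t_1P+z$.
\end{proof}

Together with Theorem~\ref{thm:product}, this proves the following formula.

\begin{theorem}\label{thm:01}
If $P$ is a 0/1-polytope with prime factors $P_1,\dots,P_r$, then $\sxc(P)=N(P_1)+\dots+N(P_r)$.
\end{theorem}

In fact, we have shown that every simple extension of $P$ projects onto the product of the simplices $\Delta(P_i)$. Taking $P$ as its own extension, one recovers the theorem of Kaibel and Wolff~\cite{KaibelWolff} that simple 0/1-polytopes are products of simplices.

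A product decomposition of a matroid base polytope is the same as a direct sum decomposition of the matroid. This gives our first application, which includes the hypersimplices.

\begin{corollary}\label{cor:matroid}
For a connected matroid with at least two elements, the simple extension complexity of the base polytope is the number of bases. In particular, the spanning tree polytope satisfies $\sxc(\Pspt{K_n})=n^{n-2}$ for $n\ge3$.
\end{corollary}

In the same way one obtains $\sxc(P)=N(P)$ for the stable set and matching polytopes of connected graphs, for order polytopes of connected posets, and for the flow polytopes of~\cite{KW}; their indecomposability is shown in~\cite{HPS}. For random polytopes we can cover the entire range of vertex numbers, with the necessary exceptions of a point and the cube.

\begin{theorem}\label{thm:random}
Let $2\le N(d)<2^d$, and let $X$ be a uniformly random subset of $\{0,1\}^d$ with $N=N(d)$ elements. Then $\sxc(\conv X)=N$ with probability tending to $1$ as $d\to\infty$.
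\end{theorem}

\begin{proof}
Put $M:=2^d$. We say that $X$ \emph{splits} along a partition $(I,J)$ of $[d]$ if $X=X_I\times X_J$ with $|X_I|,|X_J|\ge2$. By Theorem~\ref{thm:01} it suffices to show that splitting is unlikely.

\medskip\noindent
\textbf{Case 1:} $M-N\ge M^{2/3}$. Fix $(I,J)$. If $X$ splits along it, then $X$ contains $\frac12N(|X_I|-1)(|X_J|-1)\ge N^2/8$ pairs of points that differ both on $I$ and on $J$. Deleting such a pair leaves the two projections unchanged, so the remaining set determines $X$ and the pair. The probability of splitting along $(I,J)$ is therefore at most
\[
\frac{8}{N^2}\binom{M}{N-2}\Big/\binom{M}{N}\le\frac{8}{(M-N)^2}.
\]
Summing over the at most $M$ partitions gives at most $8M^{-1/3}$.

\medskip\noindent
\textbf{Case 2:} $1\le M-N<M^{2/3}$. If $X$ splits and $z\notin X$, then $z_I\notin X_I$ or $z_J\notin X_J$. So some neighbor of $z$ in the cube is missing from $X$, too. For a random $X$ and a random $z\notin X$, this has probability at most $dM^{2/3}/(M-1)$.
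\end{proof}

\section{Spanning Tree Polytope}
\label{sec:tree}

From now on we allow degenerate extensions. The key point is that, for polytopes defined on graphs, the bound $N(P)$ only requires a few large faces to have excess zero. For a node $a$ we denote by $\delta(a)$ the set of incident edges, and for $e\in\delta(a)$ we put
\[
F_{a,e}:=\{x\in P:\ x_e=1,\ x_{e'}=0\text{ for all }e'\in\delta(a)\setminus\{e\}\}.
\]

\begin{lemma}\label{lem:leaf}
Let $(V,E)$ be a connected graph with all degrees at least two. Let $P\subseteq\R^E$ be a 0/1-polytope on which $x(\delta(a))\ge1$ is valid for all $a\in V$ and whose faces $F_{a,e}$ are all nonempty. If $Q$ is an extension of $P$ with $\exc(j(F_{a,e}))=0$ for all $a\in V$ and $e\in\delta(a)$, then $Q$ has at least $N(P)$ facets.
\end{lemma}

\begin{proof}
The inequalities
\[
-x_e\le0,\qquad x_e\le1,\qquad -x(\delta(a))\le-1\qquad(e\in E,\ a\in V)
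\]
form a tight system for $P$. Denote the corresponding entries of a column of a multiplier matrix by $p_e$, $q_e$ and $t_a$. By Lemma~\ref{lem:consistent}, the column is consistent at $F_{a,e}$. So there is an $x$ with $p_{e'}=-x_{e'}$ for $e'\in\delta(a)\setminus\{e\}$, with $q_e=x_e$, and with $t_a=-x(\delta(a))$. Eliminating $x$ gives
\[
p_e+q_e=p(\delta(a))-t_a\qquad\text{for all }e\in\delta(a).
\]
Since the graph is connected, $p_e+q_e$ has the same value $\mu$ for all $e\in E$.

Now let $v$ be a vertex of $P$ and $y\in j(v)$. As $v\ne0$, equation \eqref{eq:multiplier} shows that some facet $f$ with $s_f(y)>0$ has a column with $p\ne0$. By \eqref{eq:complementary}, this column has $p_e=0$ if $v_e=0$, and $q_e=0$ if $v_e=1$. Hence $p=\mu v$ with $\mu>0$. Thus $f$ determines $v$, and distinct vertices yield distinct facets.
\end{proof}

\begin{theorem}\label{thm:tree}
Let $0\le k\le n-3$. Every extension of $\Pspt{K_n}$ of degeneracy at most $k$ has at least $(n-k)^{n-k-2}$ facets.
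\end{theorem}

\begin{proof}
We use induction on $k$. If all faces $j(F_{a,e})$ have excess zero, as is the case for $k=0$, then Lemma~\ref{lem:leaf} gives $n^{n-2}$ facets.

Otherwise some $j(F_{a,e})$ has positive excess, and hence degeneracy at most $k-1$ by Lemma~\ref{lem:face}. The vertices of $F_{a,e}$ are the trees in which $a$ is a leaf attached by $e$, so $F_{a,e}$ is affinely isomorphic to $\Pspt{K_{n-1}}$. By the induction hypothesis for $n-1$ and $k-1$, the face $j(F_{a,e})$ has at least $(n-k)^{n-k-2}$ facets, and so does the extension.
\end{proof}

\section{Perfect Matching Polytope}
\label{sec:matching}

Let $\Ppm{K_{2n}}$ be the convex hull of the characteristic vectors $\chi(M)$ of the $(2n-1)!!=1\cdot3\cdots(2n-1)$ perfect matchings of $K_{2n}$. Its face given by the perfect matchings of $K_{n,n}$ is the \emph{Birkhoff polytope} $B_n$. For $n\ge3$, the latter has dimension $(n-1)^2$ and $n^2$ facets, and each vertex lies on $n^2-n$ of them. So $B_n$ has degeneracy $n-1$. It turns out that saving a single unit of degeneracy makes the size superexponential.

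\begin{theorem}\label{thm:birkhoff}
Let $n\ge2$. Every extension of $B_n$ of degeneracy at most $n-2$ has at least $\lceil n/2\rceil!\,\lfloor n/2\rfloor!\ge n!/2^n$ facets.
\end{theorem}

The proof uses a statement from linear algebra, which we prove in Section~\ref{sec:subspaces}. Let $U$ and $V$ be the two sides of $K_{n,n}$. A subspace $W\subseteq\R^{U\cup V}$ is \emph{balanced} if $\one\in W$ and $w(U)=w(V)$ for all $w\in W$. For a perfect matching $M$ we put
\[
W_M:=\{w\in W:\ w_u=w_v\text{ for all }uv\in M\}.
\]

\begin{lemma}\label{lem:balanced}
If $W$ is balanced and $\dim W\le n$, then $W_M=\R\one$ holds for at least $\lceil n/2\rceil!\,\lfloor n/2\rfloor!$ perfect matchings $M$ of $K_{n,n}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:birkhoff}]
Let $\Lambda$ be a multiplier matrix for the tight system consisting of $-x_e\le0$ for all edges $e$ and $x(\delta(a))\le1$ for all nodes $a$. The node inequalities hold with equality on all of $B_n$, so their rows in $\Lambda$ vanish by \eqref{eq:complementary}. We therefore identify the vectors in the column space of $\Lambda$ with their edge parts $p$.

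Let $W$ consist of the degree vectors $(p(\delta(a)))_{a\in U\cup V}$ of all such $p$. By \eqref{eq:multiplier}, the column space contains $B_n$, so $W$ is balanced.

Suppose that $p$ is consistent at the vertex $\chi(M)$. Then there is an $x$ with $p_e=-x_e$ for $e\notin M$ and $x(\delta(a))=0$ for all nodes $a$. For $uv\in M$ this gives
\[
p(\delta(u))=p_{uv}+x_{uv}=p(\delta(v)).
\]
By Lemmas~\ref{lem:face} and~\ref{lem:consistent}, $W_M$ thus has codimension at most $n-2$ in $W$, for every perfect matching $M$.

We claim that $\dim W<n$. Otherwise $W$ has a balanced subspace $W'$ of dimension exactly $n$. Then $W'_M=W'\cap W_M$ has dimension at least two for every $M$, contrary to Lemma~\ref{lem:balanced}.

So Lemma~\ref{lem:balanced} applies to $W$ itself. Let $M$ be one of the matchings with $W_M=\R\one$, and let $y\in j(\chi(M))$. By \eqref{eq:multiplier}, some facet $f$ with $s_f(y)>0$ has a nonzero column $p$, and by \eqref{eq:complementary} this column is supported on $M$. Its degree vector then lies in $W_M$ and is constant. Hence $p$ is a positive multiple of $\chi(M)$, and distinct such matchings yield distinct facets.
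\end{proof}

For complete graphs we obtain the following strengthening of the result of~\cite{KW}, which is the case $k=0$.

\begin{theorem}\label{thm:matching}
Let $0\le k\le n-2$. Every extension of $\Ppm{K_{2n}}$ of degeneracy at most $k$ has at least $\max\{(2n-2k-1)!!,\;n!/2^n\}$ facets.
\end{theorem}

\begin{proof}
The second bound follows from Theorem~\ref{thm:birkhoff} and Lemma~\ref{lem:face}, applied to the face $j(B_n)$.

For the first one we use induction on $k$. If all faces $j(F_{a,e})$ have excess zero, then Lemma~\ref{lem:leaf} gives $(2n-1)!!$ facets. Otherwise one of them has degeneracy at most $k-1$. It is an extension of $F_{a,e}$, which is affinely isomorphic to $\Ppm{K_{2n-2}}$, and the induction hypothesis applies.
\end{proof}

Note that for large $n$ this bound exceeds the size $2^{O(n)}$ of Edmonds' description~\cite{Edmonds} throughout the range $k\le n-2$.

\subsection{Balanced Subspaces}
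\label{sec:subspaces}

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
The claimed number equals $\prod_{i=1}^n\lceil i/2\rceil$. We use induction on $n$. If $\dim W=1$, which covers the case $n=1$, then all $n!$ perfect matchings qualify. So let $2\le\dim W\le n$.

Call an edge $uv$ \emph{flat} if $w_u=w_v$ for all $w\in W$, and \emph{loose} if $\unit{u}+\unit{v}\in W$. An edge is \emph{bad} if it is flat or loose, and \emph{good} otherwise.

We claim that some node is incident to at least $\lceil n/2\rceil$ good edges. If not, then every node is incident to more than $n/2$ bad edges. Any two nodes on the same side then have a common neighbor via bad edges, so the bad edges form a connected spanning subgraph. If $uv$ is loose, then the vector $\unit{u}+\unit{v}$ shows that no other edge at $u$ or $v$ is flat. By connectivity, either all bad edges are loose or all are flat. In the first case, the edges of a spanning tree provide $2n-1>n$ linearly independent vectors in $W$. In the second case, $W=\R\one$. Both contradict our assumption on $\dim W$, which proves the claim.

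Now let $uv$ be a good edge. Let $W'$ arise from $\{w\in W: w_u=w_v\}$ by deleting the coordinates $u$ and $v$. This is a balanced subspace for $K_{n-1,n-1}$, and $\dim W'\le n-1$ because $uv$ is not flat. Let $M'$ be a perfect matching of the remaining nodes with $W'_{M'}=\R\one$, and put $M:=M'\cup\{uv\}$. Every $w\in W_M$ is constant outside $\{u,v\}$, so $w=\alpha\one+\beta(\unit{u}+\unit{v})$. Since $uv$ is not loose, we have $\beta=0$. Hence $W_M=\R\one$.

By induction, every good edge thus lies in at least $\prod_{i=1}^{n-1}\lceil i/2\rceil$ of the desired matchings. Summing over $\lceil n/2\rceil$ good edges at a common node completes the proof.
\end{proof}

\section{A Related Question}
\label{sec:question}

Two gaps remain. First, we do not know whether the factor two in Theorem~\ref{thm:factorization} is necessary. Second, while Theorem~\ref{thm:birkhoff} shows that for large $n$ the least degeneracy of a polynomial size extension of $B_n$ is exactly $n-1$, we have not located the corresponding threshold for spanning trees. By Theorem~\ref{thm:tree}, polynomial size requires degeneracy at least $n-O(\log n/\log\log n)$, and Martin's formulation~\cite{Martin} has degeneracy $O(n^3)$. Our induction removes one node for each unit of degeneracy, so it cannot go beyond a linear bound.

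\begin{question}
Does the spanning tree polytope of $K_n$ have an extension of polynomial size and degeneracy $O(n)$?
\end{question}

\end{document}
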